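\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}

\begin{document}

\title{Superintegrable systems of arbitrary order in $E_2$: irreducible transcendents force separation in Cartesian or polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum superintegrable Hamiltonians in the Euclidean plane are studied with two integrals of arbitrary orders and without assuming separation of variables. We prove that a real analytic superintegrable potential either separates in Cartesian or polar coordinates, or is obtained from the coordinates by algebraic operations, solutions of linear differential equations and abelian functions. Irreducible Painlev\'e transcendents and their higher-order analogs can therefore occur only in the two separable classes in which they were discovered.
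\end{abstract}

\keywords{Superintegrability, separation of variables, Painlev\'e transcendents}
\maketitle

\section{INTRODUCTION}

The aim of this article is to determine where new transcendental functions can occur among the quantum superintegrable systems in the Euclidean plane $E_2$. We consider
\begin{equation}\label{H}
H\ =\ \tfrac12\,(p_x^2+p_y^2)+V(x,y)\ ,\qquad p_x=-i\hbar\,\pa_x\ ,\quad p_y=-i\hbar\,\pa_y\ ,
\end{equation}
with $\hbar\neq0$ fixed and $V$ real analytic. All considerations are local. An integral is a differential operator with analytic coefficients that commutes with $H$. The system is \emph{superintegrable} if it has integrals $X,Y$ such that the monomials $H^aX^bY^c$ are linearly independent. We refer to the review\cite{MPW} for background.

The systematic searches at higher order assume that one integral is of order at most two, so that the variables separate. Painlev\'e transcendents were found in this way in Cartesian\cite{Gravel,MSW,AW} and in polar\cite{TW,ELW} coordinates. For polar coordinates and a fourth-order integral, Escobar-Ruiz, L\'opez Vieyra, Winternitz and Yurdu\c{s}en\cite{ELW,ELWY} determined both the \emph{standard} potentials, which satisfy a linear equation, and the \emph{exotic} ones, which do not. Families with the sixth Painlev\'e transcendent and integrals of arbitrarily high order were conjectured\cite{EWY} and recently constructed by Marquette and Parr.\cite{MP} The Painlev\'e conjecture\cite{MW} states that the equations for the separable exotic potentials always have the Painlev\'e property.

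Much less is known outside these two classes. For a third-order integral and separation in parabolic\cite{PPW} or elliptic\cite{MPS} coordinates, the potentials satisfy linear ODEs. Marchesiello, Post and \v{S}nobl\cite{MPS} drew attention to the unexplained special role of Cartesian and polar coordinates. Theirs is the closest earlier result. Nonseparable systems also exist, an example being the potential $\alpha\,y\,x^{-2/3}-5\hbar^2/(72x^2)$ of Post and Winternitz.\cite{PW11} It has remained open whether the assumption of separability hides further transcendental potentials.

We measure transcendence as in the theory of the Painlev\'e equations. A function is called \emph{reducible} if it is obtained from $x$, $y$ and constants by finitely many of the following operations:
\begin{enumerate}
\item arithmetic operations, differentiation, and solving an algebraic equation;
\item solving a compatible linear system $\pa_xu=A_1u$, $\pa_yu=A_2u$ with known matrices $A_i$ (this includes quadratures);
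\item substituting known functions into an elliptic or, more generally, an abelian function.
\end{enumerate}
These are Umemura's ``classical functions''.\cite{Umemura} We reserve the word classical for mechanics. Equivalently, they are the elements of towers of algebraic and strongly normal extensions of $\CC(x,y)$.\cite{Kolchin,Umemura} All solutions of $P_1$ and the generic solutions of $P_6$, for instance, are irreducible.\cite{Nishioka,Watanabe}

We prove that \emph{every irreducible superintegrable potential separates in Cartesian or polar coordinates}. The orders of both integrals are arbitrary, and the existence of a second-order integral is part of the conclusion.

In Section \ref{Det} we write the force as a finite sum of terms, each attached to a family of straight lines. In Section \ref{Var} we show that an irreducible term can be varied independently of the others. The nonlinear determining equations then force its lines to form a pencil (Section \ref{Pen}). Unless the variables separate, they also force the two components of the force to be rational along these lines (Section \ref{Rat}). A scaling limit excludes this last possibility (Section \ref{Sca}). The theorems are stated in Section \ref{Con}.

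Several tools are adapted from elsewhere: residue formulas of Whittaker--Penrose type, formal dressing transformations, Appell's projective transformation,\cite{Appell} and differential Galois theory. The algebraic dependence of any four integrals was exploited by Matveev\cite{Matveev} for geodesic flows.

\section{DETERMINING EQUATIONS FOR INTEGRALS OF ARBITRARY ORDER}
\label{Det}

\subsection{Commutator $[H,\,Y]$}

We represent operators by their Weyl symbols and write $[a,b]=(a\star b-b\star a)/(i\hbar)$. The first term of this bracket is the Poisson bracket $\{a,b\}$, with $\{x,p_x\}=1$. The others lower the degree in $p=(p_x,p_y)$ by $3,5,\ldots$. Put $D=p_x\pa_x+p_y\pa_y$ and $F=-\nabla V$. The determining equations are
\begin{equation}\label{det}
[Y,H]\ =\ DY+F\cdot\pa_pY+\sum_{j=3,5,\ldots}\gamma_j\,\hbar^{j-1}\,V^{(j)}(\pa_p,\ldots,\pa_p)\,Y\ =\ 0\ ,
\end{equation}
where $V^{(j)}$ is the $j$th differential of $V$ and the $\gamma_j$ are numbers.

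We recall some standard facts.\cite{PW15} The even and odd parts of $Y$ in $p$ satisfy (\ref{det}) separately. The leading term of $Y$ is a polynomial in $p_x$, $p_y$, $L_z=xp_y-yp_x$ with constant coefficients. An equation $DY=R$ expresses all sufficiently high derivatives of the coefficients of $Y$ through those of $R$. For bounded order, (\ref{det}) is therefore a linear system of finite type, solved by successive quadratures.

Let $\cA$ be the algebra of integrals and $\cA_N$ its subspace of order at most $N$. Superintegrability gives
\begin{equation}\label{growth}
\dim\cA_N\ \geq\ cN^3\ ,\qquad c>0\ ,
\end{equation}
for large $N$. A space of polynomials of degree at most $N$ in three variables, any three of which are functionally dependent, restricts injectively to a generic plane. Its dimension is thus $O(N^2)$. Hence (\ref{growth}) provides integrals $Y^1,Y^2,Y^3$ of definite parity whose leading terms $Y_0^a$ have a nonzero Jacobian $J(p_x,p_y,L_z)$. Their orders are denoted by $N_a$.

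\subsection{Linear compatibility condition}

After a rotation, $p_x$ does not divide $J$. Put $m=p_y/p_x$ and let $m_1,\ldots,m_r$ be the distinct roots of
\[
(1+m^2)\,J(1,m,xm-y)\ =\ 0\ .
\]
They are algebraic functions of $x,y$, and $D_jm_j=0$, where $D_j=\pa_x+m_j\pa_y$. The integral curves of $D_j$ thus form a family of complex straight lines. If $m_j$ is constant, we label them by $t_j=y-m_jx$. Otherwise we put $t_j=m_j$, and the lines are $y=t_jx+h_j(t_j)$ with $h_j$ algebraic.

We work near a generic real point. Let $M$ be the differential closure\cite{McGrail} of the field of functions meromorphic in a small complex neighborhood of it. Its field of constants is $\CC$, and every consistent finite system of algebraic differential equations over $M$ has a solution in $M$. We write $\kk$ for its subfield of algebraic functions, $\cC$ for its subfield of reducible functions, and $M_j=\ker D_j$ for the field of functions of $t_j$. Any differential subfield $E\subset M$ is linearly disjoint from $M_j$ over $E\cap M_j$.\cite{Kolchin}

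Fix $j$ and put $\zeta=m-m_j$. For $f\in M$,
\begin{equation}\label{Dloc}
D(f\zeta^k)\ =\ p_x\big[\,(D_jf-k\,f\,\pa_ym_j)\,\zeta^k+(\pa_yf)\,\zeta^{k+1}\,\big]\ .
\end{equation}
Hence $p_x^{-1}D$ maps $M[[\zeta]]$ onto itself. To describe its kernel, put
\[
(\tilde t,\,g)=(y-xm,\ \zeta)\quad\text{if $m_j$ is constant},\qquad
(\tilde t,\,g)=(m,\ y-xm-h_j(m))\quad\text{otherwise}.
\]
Then $D\tilde t=Dg=0$, and $g$ has a simple zero at $\zeta=0$. For $c\in M_j$ the Taylor series $\tilde c=\sum_kc^{(k)}(\tilde t-t_j)^k/k!$ also satisfies $D\tilde c=0$. By (\ref{Dloc}), subtracting lowest terms one at a time, the homogeneous Laurent series annihilated by $D$ are exactly
\begin{equation}\label{ker}
p_x^{\,d}\sum_{n\geq n_0}\tilde c_n\,g^n\ ,\qquad c_n\in M_j\ .
\end{equation}
In the same way, if $DG$ has no pole at $\zeta=0$, then $G$ has the polar part of a series (\ref{ker}).

Let $Y_1^a$ be the component of degree $N_a-2$ of $Y^a$, so that $DY_1^a=-F\cdot\pa_pY_0^a$. Any $u\in\CC(p_x,p_y,L_z)$ is an algebraic function of the $Y_0^a$. We put
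\begin{equation}\label{P}
P(u)\ =\ \sum_a\frac{\pa u}{\pa Y_0^a}\,Y_1^a\ ,\qquad\text{so that}\qquad DP(u)=-F\cdot\pa_pu\ .
\end{equation}
For $u=p_x,p_y,L_z$, the product $p_xP(u)$ is a rational function of $m$ vanishing at infinity. It is therefore the sum of its polar parts at the $m_j$, and these are described by (\ref{ker}). Letting $m\to\infty$ in $DP(p_x)=V_x$, and using $\pa_y$ at fixed $m$, which preserves the form (\ref{ker}), we obtain
\begin{equation}\label{sum}
V_x\ =\ \sum_{j=1}^r\Res_{m=m_j}\ \sum_{n\geq1}\tilde a_{j,n}\,g^{-n}\ ,\qquad a_{j,n}\in M_j\ ,
\end{equation}
with finitely many terms. A formula of the same kind holds for $V_y$. The $j$th summand is a polynomial over $M_j$, in $x$ if $m_j$ is constant and in $\pa_ym_j$ otherwise.

\section{VARIATION OF AN IRREDUCIBLE POTENTIAL}
\label{Var}

From now on we assume that $V$ is irreducible. Then so is some summand of (\ref{sum}), for $V_x$ or for $V_y$. We give it the index $j=1$ and write $t=t_1$ and $\cC_1=\cC\cap M_1$.

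\subsection{Isolating one family of lines}

Let $\cN\subset M$ be the field of all elements obtained from $x$, $y$, $M_2,\ldots,M_r$ by the operations 1--3.

\medskip\noindent
{\bf Lemma 1.} $\cN\cap M_1=\cC_1$.
\medskip

This statement does not involve superintegrability. It is proved in the Appendix.

Let $\delta:M\to\Omega$ be the universal derivation of $M$ over $\cN$. Its kernel is $\cN$, which is algebraically closed. The derivations $\pa_x,\pa_y$ act on the $M$-vector space $\Omega$ and commute with $\delta$. One may think of $\delta$ as a variation of the integration constants belonging to the first family alone. The first summand of (\ref{sum}) is a polynomial with an irreducible coefficient, so Lemma 1 and linear disjointness give
\begin{equation}\label{nonzero}
\delta F\ \neq\ 0\ .
\end{equation}

Let $\Omega_1$ be the kernel of $D_1$ in $\Omega$. It is a module over the principal ideal domain $\cD=\cC_1[d/dt]$, with the following two properties.
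\begin{itemize}
\item The submodule $\delta M_1\simeq M_1/\cC_1$ has no torsion. Indeed, solutions of inhomogeneous linear ODEs with reducible coefficients are reducible.
\item Elements of $\Omega_1$ that are linearly independent over $\cC_1$ remain so over $\cN$. To see this, apply $D_1$ to a shortest relation with one coefficient equal to $1$, and use Lemma 1.
\end{itemize}
A finitely generated $\cD$-module is free modulo torsion. Projecting onto one free generator gives the following rule.

\medskip\noindent
{\bf Substitution rule.} \emph{Let finitely many elements of $\Omega_1$ satisfy linear homogeneous differential equations over $\cN$, and let one of them, $\omega$, not be a torsion element. They can then be replaced by linear differential expressions over $\cC_1$ in an arbitrary function $\varphi(t)$, so that the equations hold identically in $\varphi$ and the image of $\omega$ is not zero.}

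\subsection{Generator of the variation}

A formal symbol is a series of homogeneous rational functions of $p$ of decreasing degrees.

\medskip\noindent
{\bf Lemma 2.} \emph{There is a formal symbol $B=B_1+B_2+\cdots$ with coefficients in $\Omega$ such that $\delta Y=[B,Y]$ for all $Y\in\cA$. The term $B_n$ has degree $1-2n$ and has poles only at $m=m_1$. The coefficients of $B_1$ lie in the $\kk$-span of $\delta M_1$.}

\medskip\noindent
\emph{Proof.} Consider compositions $T=\cdots e^{-\ad Q_2}e^{-\ad Q_1}$ with $Q_n$ of degree $1-2n$. They preserve star products, parity and leading terms. Moreover $T^{-1}\delta\,T=\delta-\ad B$, where $B$ is an odd Lie series in the $Q_n$ and $\delta Q_n$, with $B_1=\delta Q_1$. We first construct rational $Q_n$ such that $\delta\,T=0$ on $\cA$.

Suppose $Q_1,\ldots,Q_{n-1}$ have been applied and $\delta$ lowers the degrees of the transformed $Y^a$ by at least $2n$. This holds for $n=1$. Let $\ell$ be the least amount by which $\delta$ lowers degrees on the whole transformed algebra. Then $\delta$ induces a nonzero derivation of degree $-\ell$ on the leading terms. These are algebraic over the $Y_0^a$, so $\ell\geq2n$.

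The induced derivation of degree $-2n$ respects Poisson brackets. Its extension to $\CC(p_x,p_y,L_z)$ is $u\mapsto\delta P(u)$. Here $P$ is defined as in (\ref{P}), using the components of degree $N_a-2n$ of the transformed $Y^a$. Let $\Phi$ be the polar angle of $p$, so that $\{\cdot,L_z\}=x\pa_y-y\pa_x+\pa_\Phi$. On $p^2=1$ put
\[
\alpha\ =\ P(p_x)\,dx+P(p_y)\,dy+\alpha_\Phi\,d\Phi\ ,\qquad \alpha_\Phi=P(L_z)+yP(p_x)-xP(p_y)\ .
\]
Compatibility with the three brackets of $p_x,p_y,L_z$ says that $\delta\alpha$ is closed.

The coefficients of $\alpha$ are odd rational functions of $e^{i\Phi}$. Let $\varrho$ be a residue of $\alpha_\Phi d\Phi$. Closedness shows that $\delta\pa_x\varrho$ and $\delta\pa_y\varrho$ are residues of exact differentials, so they vanish. Since $\cN$ is closed under quadratures, $\delta\varrho=0$. Partial fractions now give an odd rational $Q_n$ with $\delta\alpha_\Phi=\pa_\Phi\delta Q_n$. The two remaining coefficients of $\delta\alpha-d\,\delta Q_n$ are odd and independent of $\Phi$, hence zero.

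Extend $Q_n$ to a homogeneous rational function of $p$ of degree $1-2n$. Then $\delta P(u)=\{\delta Q_n,u\}$, and applying $e^{-\ad Q_n}$ completes the induction. All poles are among the $m_j$. The assertion on $B_1$ follows from $\pa_\Phi B_1=\delta\alpha_\Phi$, the description of (\ref{P}) by polar parts, and the injectivity of $\pa_\Phi$ on odd functions.

It remains to remove the poles at $m_j$ for $j\neq1$. By (\ref{Dloc}) there is a composition $T_j$ of the same type, with generators that are power series in $\zeta=m-m_j$, such that $T_jH=p^2/2$. The components of the elements of $T_j\cA$ then have the form (\ref{ker}) and are annihilated by $\delta$. Thus $\delta=\ad B^{(j)}$ on $\cA$, with $B^{(j)}$ odd and regular at $m_j$.

The symbol $T_j(B-B^{(j)})$ commutes with $T_j\cA$. Its leading term Poisson commutes with $p_x,p_y,L_z$, so it is a constant multiple of an odd power of $|p|$. This term itself commutes with $T_j\cA$, because $p^2$ does. Subtracting it and continuing, we see that $T_j(B-B^{(j)})$ is a series in odd powers of $|p|$. These are regular if $m_j\neq\pm i$. If $m_j=\pm i$ they are not Laurent series in $\zeta$ and cannot occur. So $B$ is regular at $m_j$. $\square$

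\medskip
The first three components of $\delta H=[B,H]$ are
\begin{align}
DB_1&=\delta V\ ,\label{B1}\\
DB_2+F\cdot\pa_pB_1&=0\ ,\label{B2}\\
DB_3+F\cdot\pa_pB_2+\gamma_3\hbar^2\,V^{(3)}(\pa_p,\pa_p,\pa_p)B_1&=0\ .\label{B3}
\end{align}
The orders of the integrals have disappeared from these equations.

\section{THE LINES FORM A PENCIL}
\label{Pen}

\noindent
{\bf Lemma 3.} \emph{The lines $t={\rm const}$ are parallel or pass through one point.}
\medskip

Suppose instead that they are $y=tx+h(t)$ with $\rho=h''(t)\neq0$. Put $\sigma=x+h'(t)$, so that $\sigma=0$ is their envelope. In the coordinates $(\sigma,t)$,
\[
D_1=\pa_\sigma\ ,\qquad \pa_y=\sigma^{-1}(\pa_t+\rho\,\pa_\sigma)\ ,\qquad g=-\sigma\zeta-\tfrac12\rho\,\zeta^2-\cdots\ .
\]
We expand the force at the envelope and obtain a contradiction from (\ref{B2}).

\subsection{Expansion at the envelope}

At a generic point of the envelope $m_1$ merges with exactly one other root, say $m_2$, which also solves $y=xm+h(m)$. This is because a generic tangent of a reduced plane curve, at a point of a nonlinear component, is a simple tangent and is transversal elsewhere. All the $m_j$ are holomorphic in $(\sigma,t)$ there, and those with $j\geq3$ are holomorphic in $(x,y)$. The envelope is not a line, so every pair $(\sigma,t_j)$ is a local coordinate system.

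The functions in $M_j$ need not continue analytically to the envelope, so we expand algebraically. Let $E_0=\CC(x,y,m_1,\ldots,m_r)$ and $E_j=E_{j-1}M_j$. We extend the order of vanishing along $\sigma=0$ from $E_0$ to each $E_j$. At each step $\sigma$ will remain a uniformizer, and the valuation ring will remain stable under $\pa_\sigma$ and $\pa_t$.

Let $O$ be the valuation ring of $E_{j-1}$, and use the coordinates $(\sigma,t_j)$. A nonzero element of $K=E_{j-1}\cap M_j$ is annihilated by $\pa_\sigma$, so its order is zero. By linear disjointness $E_j$ is the fraction field of $O\otimes_KM_j$. This ring is stable under both derivations and is reduced modulo $\sigma$. Its localization at a prime minimal over $(\sigma)$ is the required discrete valuation ring, as one sees on finitely generated subfields of $M_j$.

The completion of $E_r$ is a field of Laurent series in $\sigma$, whose coefficients are annihilated by $\pa_\sigma$. It contains $F$ by (\ref{sum}).

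We need one more property of the construction. At the step $j=2$, the elements of $M_2$ transcendental over $K$ stay transcendental over the residue field of $E_1$. Also $K\subset\kk$, since $E_1$ is algebraic over $M_1(t_2)$, whose $D_2$-constants are $\CC(t_2)$. Consequently \emph{a nonalgebraic element of $M_1$ is never congruent modulo $\sigma$ to an element of $M_2$}.

\subsection{The force has a pole of odd order}

The summands of (\ref{sum}) with $j\geq3$ are regular at $\sigma=0$. Since $t-t_2=O(\sigma)$, the series
\[
\hat a_n\ =\ \sum_k a_{2,n}^{(k)}\,(t-t_2)^k/k!
\]
converges in the completion, and it is annihilated by $\pa_\sigma$. For a polynomial $a(m)$, the sum of the residues of $a\,g^{-n}$ at $m_1$ and $m_2$ is an integral over a fixed contour, and is regular. By $\sigma$-adic continuity this also holds for our Taylor series. Therefore
\[
V_x\ =\ \Res_{m=m_1}\sum_n\tilde c_n\,g^{-n}+\text{regular terms}\ ,\qquad c_n=a_{1,n}-\hat a_n\ .
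\]
If $c_n\neq0$, the $n$th residue has a pole of exact order $2n-1$. Thus $V_x$ is regular or has a pole of odd order, and the same is true of $V_y$. For at least one of them some $a_{1,n}$ is irreducible. Then $c_n\neq0$ by the property just noted, so there is a pole.

The operator $\pa_y$ raises a positive pole order by exactly two. The identity $\pa_y(V_x+tV_y)=(\pa_\sigma+\sigma^{-1})V_y$ then shows that $V_y$ has a pole and that $V_x+tV_y$ is less singular. Hence $F_y-tF_x$ has a pole of odd order $e\geq1$.

\subsection{The obstruction}

The functions $p_xB_1$ and $p_x^3B_2$ are polynomials in $1/\zeta$ without constant term. By (\ref{Dloc}), equations (\ref{B1}) and (\ref{B2}) give their coefficients by successive integrations in $\sigma$, starting from the highest pole. After extension of scalars in $\Omega$, these coefficients are therefore polynomials in $\log\sigma$ over Laurent series in $\sigma$.

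Give $\sigma$ and $\zeta$ weight one and $\log\sigma$ weight zero, and denote parts of lowest weight by a superscript $0$. For $p_x^{-1}D$ this part is
\[
D^0\ =\ \pa_\sigma+\frac{\zeta}{\sigma}\,(\rho\,\pa_\sigma-\pa_\zeta)\ .
\]
Put $w=\sigma+\rho\zeta$ and $\lambda=w^2-\sigma^2=\rho\zeta(2\sigma+\rho\zeta)$. In the variables $(\sigma,\lambda)$ we have $D^0=(w/\sigma)\pa_\sigma$ and $\pa_\zeta=2\rho w\,\pa_\lambda$.

The operator $D^0$ is injective on the homogeneous expressions in question. Indeed, for an element of its kernel the coefficient of the highest power of $\log\sigma$ would be a multiple of a power of $\lambda$. No such power is a polynomial in $1/\zeta$ without constant term.

Since $B_1$ is the polar part of a series of the form (\ref{ker}), $B_1^0$ has even weight $-2a$, with $a\geq1$, and contains no logarithm. By injectivity the lowest parts of (\ref{B1}) and (\ref{B2}) read, in the variables $(\sigma,\lambda)$,
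\begin{equation}\label{obs}
\pa_\sigma B_1^0=C\,\sigma^{-2a}(\lambda+\sigma^2)^{-1/2}\ ,\qquad
\pa_\sigma B_2^0=C'\,\sigma^{1-e}\,\pa_\lambda B_1^0\ ,
\end{equation}
where $C,C'$ are nonzero and independent of $\sigma,\lambda$. Injectivity also shows that $B_2^0$ contains no logarithm.

Expand in $\sigma$ at fixed $\lambda$. As $e$ is odd, $k=a+(e-3)/2$ is a nonnegative integer. The first equation shows that the coefficient of $\sigma^{e-2}$ in $B_1^0$ is a nonzero multiple of $\lambda^{-k-1/2}$. The second then gives $\pa_\sigma B_2^0$ a nonzero term in $\sigma^{-1}$, which is impossible for the derivative of a Laurent series. This proves Lemma 3. $\square$

\section{THE FORCE ALONG THE LINES OF THE PENCIL}
\label{Rat}

\subsection{Adapted variables}

For a parallel pencil we use complex linear coordinates $(s,t)$ and the corresponding components $(\eta,\xi)$ of the velocity and $(F^s,F^t)$ of the force. If the lines are not isotropic, we take these coordinates orthonormal. If they are isotropic, we take $t=x\pm iy$ and $s=x\mp iy$, and then $F^t=-2V_s$.

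For a pencil with a (possibly complex) center, we move the center to the origin and use Appell's variables
\[
s=\frac1x\ ,\quad t=\frac yx\ ,\quad \eta=-p_x\ ,\quad \xi=L_z\ ,\quad F^s=x^2V_x\ ,\quad F^t=-x^2\,\pa_\theta V\ ,
\]
where $\pa_\theta=x\pa_y-y\pa_x=(1+t^2)\pa_t+ts\,\pa_s$.

Put $\mu=1$ in the parallel case and $\mu=s^2$ in the central case. In both cases
\[
D=\mu\,D_0\ ,\qquad D_0=\eta\,\pa_s+\xi\,\pa_t\ ,\qquad F\cdot\pa_p=\mu\,(F^s\pa_\eta+F^t\pa_\xi)\ .
\]
Except for the isotropic pencils, the equation
\begin{equation}\label{sep}
\pa_sF^t\ =\ 0
\end{equation}
is precisely the condition for separation in the Cartesian or polar coordinates defined by the pencil.

\medskip\noindent
{\bf Lemma 4.} \emph{The pencil is not isotropic. If (\ref{sep}) fails, then $F^s,F^t\in M_1(s)$ and $\deg_sF^t\geq1$.}
\medskip

Here $\deg_s$ is the order of growth at $s=\infty$. The proof occupies the rest of this section.

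\subsection{Nonlinear compatibility condition}

Call a finite sequence $b=(b_0,b_1,\ldots)$ a \emph{chain} if $\pa_sb_k+\pa_tb_{k+1}=0$ for all $k\geq0$. Its members are polynomials in $s$, and $b_+=(b_1,b_2,\ldots)$ is again a chain. By Lemma 2 and (\ref{B1}),
\[
B_1=\sum_{k\geq0}b_k\,\eta^k\xi^{-k-1}\ ,\qquad \delta V=\mu\,\pa_tb_0\ ,
\]
where $b$ is a chain and $b_0\neq0$. It follows that $\delta F^s$ and $\delta F^t$ are also polynomials in $s$.

All these polynomials lie in the $\kk$-span of $\delta M_1$. Expanding them in a $\cC_1$-basis of $\delta M_1$, which is independent over $\cN$, we see that their coefficients lie in $\delta M_1$. In particular, modulo $M_1[s]$ the components $F^s,F^t$ are equal to elements $W^s,W^t$ of $\cN$.

If $\sum_{k\geq0}S_k\eta^k\xi^{1-d-k}=D_0\sum_{k\geq0}c_k\eta^k\xi^{-d-k}$, with finite sums, then $S_k=\pa_sc_{k-1}+\pa_tc_k$. Telescoping gives
\begin{equation}\label{tel}
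\sum_k(-\pa_t)^k\,\pa_s^{\,n-k}S_k\ =\ 0\qquad\text{for large }n\ .
\end{equation}
Terms of $S_k$ that are polynomial in $s$ do not contribute to (\ref{tel}). For a function $f$ and a chain $b$ define
\[
\Lambda(f,b)=\sum_k(k+1)(-\pa_t)^k\pa_s^{\,n-k}(fb_k)\ ,\qquad
I_k(f)=(k+1)(-\pa_t)^k\pa_s^{-k-2}f\ ,
\]
where all the $\pa_s^{-j}f$ are derivatives of one fixed multiple antiderivative. In (\ref{B2}) we have $S_k=(k+1)(F^sb_{k+1}-F^tb_k)$, so
\begin{equation}\label{NCC}
\Lambda(W^s,b_+)\ =\ \Lambda(W^t,b)\ .
\end{equation}

We apply the substitution rule to this equation and to the chain relations. It gives
\begin{equation}\label{q}
b_0=q\,\varphi^{(l)}+q_1\varphi^{(l-1)}+\cdots\ ,\qquad b_k=\big((-\pa_s)^kq\big)\,\varphi^{(l-k)}+\cdots\ ,
\end{equation}
with $q,q_1\in\cC_1[s]$ and $q\neq0$. The dots denote lower derivatives, and derivatives of negative order are absent. For such a chain and large $n$,
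\begin{equation}\label{id}
\Lambda(f,b)\ =\ \pa_s^{\,n+2}\sum_kI_k(f)\,b_k\ .
\end{equation}
To check this, let $\alpha$ and $\beta$ stand for the derivatives acting on $b$ and on $f$. Then $b_k=(-\alpha_s/\alpha_t)^kb_0$, with $\alpha_s$ nilpotent and $\alpha_t$ injective. Using $\sum(k+1)z^k=(1-z)^{-2}$, we find that both sides of (\ref{id}) are the expansion in $\alpha_s$ of
\[
(\alpha_s+\beta_s)^{n+2}\,\alpha_t^2\,(\alpha_t\beta_s-\alpha_s\beta_t)^{-2}\ fb_0\ .
\]

By (\ref{NCC}) and (\ref{id}), the coefficient of each derivative of $\varphi$ in
\begin{equation}\label{E}
\sum_k\big(I_k(W^s)\,b_{k+1}-I_k(W^t)\,b_k\big)
\end{equation}
is a polynomial in $s$. The coefficient of $\varphi^{(l)}$ is $-qI_0(W^t)$. Hence $F^t$ is the second $s$-derivative of a rational function of $s$, and it is a polynomial if $\pa_sq=0$.

For an isotropic pencil this makes $V$ rational in $x\mp iy$. Since $V$ is real, it is also rational in $x\pm iy$. By Hurwitz's theorem on separately rational functions $V$ is rational, contrary to our assumption. We may thus suppose that the pencil is not isotropic and that (\ref{sep}) fails.

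\bigskip\noindent
\textbf{Case I. $\pa_sq\neq0$}

The coefficient of $\varphi^{(l-1)}$ in (\ref{E}) is
\[
-(\pa_sq)\,\big(I_0(W^s)-I_1(W^t)\big)-q_1I_0(W^t)\ .
\]
Hence $I_0(W^s)-I_1(W^t)$ is rational in $s$. So is $\pa_s^2I_1(W^t)=-2\pa_s\pa_tI_0(W^t)$, and therefore so is $F^s$.

The coefficient of $\varphi^{(l+2)}$ in the image of $\delta F^t$ is $-q$ or $-(1+t^2)q$. Thus $\deg_s\delta F^t\geq1$, and $\deg_sF^t\geq1$ because $\delta$ does not raise degrees.

\bigskip\noindent
\textbf{Case II. $\pa_sq=0$, and $b_1\neq0$ before the substitution}

Now $F^t$ is a nonconstant polynomial in $s$, and (\ref{NCC}) becomes $\Lambda(W^s,b_+)=0$. Apply the substitution rule anew, so that $b_1$ has a nonzero image. By (\ref{id}), the product of its top coefficient with $I_0(W^s)$ is a polynomial. So $F^s$ is rational.

\bigskip\noindent
\textbf{Case III. $b_1=0$ before the substitution}

Since $\delta M_1$ has no torsion, the chain relations give $B_1=b_0(t)/\xi$. Again $F^t$ is a nonconstant polynomial. Moreover $\delta\pa_sF^t=0$, so $\pa_sF^t\in\cC_1[s]$.

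Write $B_2=\sum_{k\geq0}c_k\eta^k\xi^{-k-3}$. Equation (\ref{B2}) says that $c$ is a chain and that $\pa_tc_0=F^tb_0$. Therefore
\[
\pa_t^2c_1\ =\ -b_0\,\pa_sF^t\ ,
\]
and some coefficient of $c_1$ is not a torsion element.

We now use (\ref{B3}). The term $F^t\pa_\xi B_2$ is polynomial in $s$, and so is the quantum term divided by $\mu$. Indeed, the quantum term is a constant multiple of $b_0\xi^{-4}V_{ttt}$ in the parallel case. In the central case it is a constant multiple of
\[
b_0\,\xi^{-4}\,(\pa_\theta^2-3s\,\pa_s-2)\,\pa_\theta V\ ,\qquad \pa_\theta V=-s^2F^t\ .
\]
Thus (\ref{tel}) reduces to $\Lambda(W^s,c_+)=0$, and we conclude as in Case II. This proves Lemma 4. $\square$

\section{SCALING LIMIT AND SEPARATION OF VARIABLES}
\label{Sca}

Suppose that (\ref{sep}) fails. We shall prove that all Laurent coefficients of $F^s$ and $F^t$ at $s=\infty$ are reducible. This gives $\delta F=0$ and contradicts (\ref{nonzero}).

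\subsection{The classical limit system}

By Lemma 4 and linear disjointness, $F^s$ and $F^t$ are rational in $s$ with coefficients meromorphic in $t$. The integrals solve a linear system of finite type, so they continue to large $s$, and (\ref{growth}) holds there. Put
\[
\nu=\max(\deg_sF^t,\ \deg_sF^s-1)\ \geq\ 1\ ,
\]
and substitute $s\to s/\varepsilon$, $\eta\to\varepsilon^{-\nu/2-1}\eta$, $\xi\to\varepsilon^{-\nu/2}\xi$. Equation (\ref{det}) becomes
\begin{equation}\label{eps}
(D_0+F^s_\varepsilon\,\pa_\eta+F^t_\varepsilon\,\pa_\xi+\Delta_\varepsilon)\,Y=0\ ,
\end{equation}
where
\[
F^s_\varepsilon=\varepsilon^{\nu+1}F^s(s/\varepsilon,t)\ ,\qquad F^t_\varepsilon=\varepsilon^{\nu}F^t(s/\varepsilon,t)
\]
are holomorphic at $\varepsilon=0$.

The operator $\Delta_\varepsilon$ collects the quantum terms. Each is linear in $F_\varepsilon$ and its derivatives, and carries a positive integer power of $\varepsilon$. For the terms of order $j=3,5,\ldots$ in (\ref{det}) this power is $\varepsilon^{(j-1)\nu/2}$ in the central case, where the substitution is a dilation of the plane. In the parallel case it is the same power times a nonnegative power of $\varepsilon^2$. At $\varepsilon=0$ we obtain the classical equation
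\begin{equation}\label{Xi}
\Xi\,Y=0\ ,\qquad \Xi=\eta\,\pa_s+\xi\,\pa_t+f_1(t)\,s^{\nu+1}\pa_\eta+f_2(t)\,s^\nu\pa_\xi\ ,\qquad (f_1,f_2)\neq(0,0)\ .
\end{equation}
Its solutions polynomial in $\eta,\xi$ are also polynomial in $s$, being obtained by quadratures.

For order at most $N$, a solution of (\ref{eps}) near a generic point is determined by a finite jet. The admissible jets form the kernel of a matrix holomorphic in $\varepsilon$. Over the discrete valuation ring $\CC\{\varepsilon\}$ this kernel is a direct summand, of rank at least $\dim\cA_N$. The argument following (\ref{growth}) thus gives three holomorphic families of solutions
\[
Y^a_\varepsilon\ =\ X^a+\varepsilon X^a_1+\varepsilon^2X^a_2+\cdots\ ,\qquad a=1,2,3\ ,
\]
of definite parity, such that the leading terms of $X^1,X^2,X^3$ are algebraically independent polynomials in $\eta$, $\xi$, $s\xi-t\eta$.

\subsection{The coefficient $f_2$ does not vanish}

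Suppose $f_2=0$. Then $\nu>\deg_sF^t\geq1$. The limit force is a gradient, so its potential is $c\,u^{\nu+2}$ with $c\neq0$, where $u=s$ in the parallel case and $u=1/r$ in the central case. Let $\theta$ be the cyclic coordinate, that is, $t$ or the polar angle.

Fix generic values of the energy and of $p_\theta$. The reduced motion takes place on a hyperelliptic curve $v^2=R(u)$ with $\deg R=\nu+2\geq4$. Along it $d\theta=\pm p_\theta\,du/v$ is a nonzero holomorphic differential.

The operator $\pa_\theta$ acts on the finite-dimensional space of solutions of (\ref{Xi}) of order at most $N$. For large $N$ it is not zero there, since at most two independent integrals are free of $\theta$. Its Jordan form gives an integral $e^{\kappa\theta}A$ with $\kappa\neq0$, or an integral $\theta A+A'$. Here $A\neq0$ and $A'$ are polynomials in $u$, $v$ and $p_\theta$. On the compact curve we get $d\theta=-dA/(\kappa A)$ or $d\theta=-d(A'/A)$. Neither can be a nonzero holomorphic differential. Hence $f_2\neq0$.

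The field $\Xi$ preserves the volume form $\omega=ds\,dt\,d\eta\,d\xi$. Therefore
\[
dX^1\wedge dX^2\wedge dX^3\ =\ J_0\ \iota_\Xi\,\omega\ ,
\]
where $J_0\neq0$ is a polynomial integral. Every component of $J_0=0$ is invariant under $\Xi$, whereas $\xi=0$ is not, because $f_2\neq0$. So at a generic point of $\xi=0$ the common kernel of the $dX^a$ is spanned by $\Xi$. Consequently, for $G=G^s(s,t)\pa_\eta+G^t(s,t)\pa_\xi$,
\begin{equation}\label{nonchar}
GX^a\big|_{\xi=0}=0\quad(a=1,2,3)\qquad\Longrightarrow\qquad G=0\ .
\end{equation}

\subsection{The limit system is algebraic}

Regard the $X^a$ as polynomials in $s,\eta,\xi$. Let $\delta'$ be any derivation over $\CC(t)$ of an algebraically closed field containing their coefficients. Define a rational vector field $Z=Z^s\pa_s+Z^\eta\pa_\eta+Z^\xi\pa_\xi$ by
\[
ZX^a\ =\ \delta'X^a\ ,\qquad a=1,2,3\ .
\]
The determinant of this system is $\pm\xi J_0$.

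We claim that $Z$ has no pole along an irreducible factor $\chi$ of $J_0$. On a generic slice $t=t_0$ the field $\CC(s,\eta,\xi)$ is a finite extension of $\CC(X^1,X^2,X^3)$. The order along $\chi=0$ therefore restricts to a nontrivial valuation of the smaller field, with residue field of transcendence degree two. Choose rational functions $\psi_1,\psi_2,\psi_3$ of the $X^a$, with constant coefficients, such that $\psi_1$ vanishes along $\chi=0$ and $\psi_2,\psi_3$ are generically coordinates on it. The $\psi_i$ are integrals, $\chi=0$ is invariant, and the flow is generically transversal to the slice there. So these properties hold for generic $t$.

Now $Z\psi_i=\delta'\psi_i$. The values of $Z$ on the three forms $\chi\,d\psi_1/\psi_1$, $d\psi_2$, $d\psi_3$ are therefore regular along $\chi=0$. These forms are a regular coframe at its generic point, and the claim follows.

Thus $\xi Z$ is polynomial. The derivation $\delta'$ annihilates leading terms, so by parity it lowers degrees in $(\eta,\xi)$ by at least two. By Cramer's rule $Z^s$ has degree at most $-2$, and $Z^\eta,Z^\xi$ have degree at most $-1$. Hence $\xi Z$ is a field $G$ of the type considered in (\ref{nonchar}), and $GX^a=\xi\,\delta'X^a$. It follows that $Z=0$.

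Every $\delta'$ thus annihilates the $X^a$, so their coefficients are algebraic functions of $t$. So are $f_1$ and $f_2$, which are uniquely determined by the linear equations $\Xi X^a=0$.

\subsection{The lower coefficients are reducible}

Write $F^s_\varepsilon\pa_\eta+F^t_\varepsilon\pa_\xi=\sum_n\varepsilon^nG_n$. The coefficients of $G_n$ are the Laurent coefficients of $F^s,F^t$ multiplied by powers of $s$. Being obtained by quadratures, the $X_n^a$ are polynomials in $\eta$, $\xi$, $s^{\pm1}$, $\log s$ whose coefficients are functions of $t$.

We show by induction on $n$ that all these functions of $t$ are reducible. The case $n=0$ has just been proved. For $n>0$, the coefficient of $\varepsilon^n$ in (\ref{eps}) is, modulo reducible functions of $t$,
\[
\Xi\,X_n^a+G_nX^a\ \equiv\ 0\ ,\qquad a=1,2,3\ .
\]
This is a system of linear ODEs with algebraic coefficients for the classes of the unknown functions, which generate a torsion-free module. If some class were nonzero, then as in Section \ref{Var} we would get a nonzero solution linear in an arbitrary function $\varphi(t)$ and its derivatives.

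Let $l$ be the largest integer such that $\varphi^{(l)}$ occurs in $G_n$ or $\varphi^{(l-1)}$ occurs in some $X_n^a$. Denote the respective coefficients by $G$ and $\hat X^a$. The terms in $\varphi^{(l)}$ give $\xi\hat X^a+GX^a=0$. By (\ref{nonchar}), $G=0$, and then $\hat X^a=0$, contrary to the choice of $l$.

The induction is complete and contradicts (\ref{nonzero}). Hence (\ref{sep}) holds.

\subsection{Reality of the coordinates}

We have shown that $V$ separates in possibly complex Cartesian or polar coordinates, having the lines $t={\rm const}$ as coordinate curves. Separability in any given Cartesian, polar, parabolic or elliptic system is expressed by the Bertrand--Darboux equation. This is a linear homogeneous second-order PDE for $V$ with polynomial coefficients, whose characteristics are the coordinate curves.

If $V$ satisfies such an equation, so does $\delta V=\mu\,\pa_tb_0$. Substitute (\ref{q}) and take the highest derivative of $\varphi$. We find that the lines $t={\rm const}$ are characteristics. This rules out parabolic and elliptic coordinates.

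Since $V$ is real, the argument also applies to the complex conjugate of the system we have found. In the polar case it shows that the center equals its conjugate. In the Cartesian case the direction vector $\mathbf e$ of the pencil is parallel or orthogonal to $\bar{\mathbf e}$. As $\mathbf e\cdot\bar{\mathbf e}>0$, it is parallel. In both cases the coordinates are real.

\section{CONCLUSIONS}
\label{Con}

We have studied the Hamiltonian (\ref{H}) with no restriction on the orders of its integrals. Sections \ref{Det}--\ref{Sca} and the Appendix prove the following result.

\vspace{0.3cm}
{\bf Theorem 1.} \emph{Let $V$ be real analytic and let the quantum Hamiltonian (\ref{H}) be superintegrable. Then either $V$ is reducible, or after a Euclidean motion}
\[
V=V_1(x)+V_2(y)\qquad\text{\emph{or}}\qquad V=R(r)+\frac{S(\theta)}{r^2}\ .
\]
\emph{If $V$ separates in parabolic or elliptic coordinates, it is reducible.}

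\vspace{0.3cm}
Reducible functions form an algebraically closed differential field, and they remain reducible on a generic line. Theorem 1 therefore has the following consequence.

\vspace{0.3cm}
{\bf Theorem 2.} \emph{Let $w$ be an irreducible solution of a Painlev\'e equation, or of an algebraic ODE of any order, and let $\tau(x,y)$ be a nonconstant algebraic function. Suppose that $w(\tau(x,y))$ is algebraic over the field generated by $x$, $y$, a real analytic superintegrable potential $V$ and its derivatives. Then $H$ admits a second-order integral that separates the variables in Cartesian or polar coordinates.}

\vspace{0.3cm}
In this sense, a search for exotic potentials that assumes Cartesian or polar separability misses no new transcendent at any order. The theorems do not decide the Painlev\'e conjecture, but they show that its two classes contain every irreducible superintegrable potential in $E_2$. Nor do they list the nonseparable potentials. They show that all of these can be expressed by the operations 1--3.

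\section*{Appendix}

We prove Lemma 1. Let $U\supset M$ be a saturated differentially closed field with two commuting derivations. Let $C$ be its field of constants and $U_j$ the kernel of $D_j$ in $U$. The theory of such fields is $\omega$-stable and eliminates quantifiers and imaginaries. Independence in it is algebraic independence of the generated differential fields.\cite{McGrail} Angle brackets denote differential field generation.

Let $E$ be an algebraically closed differential subfield and $\Sigma$ a set definable over $E$. Consider the differential fields $E'\supset E$ from which an element $a$ is independent over $E$. The element $a$ is \emph{foreign} to $\Sigma$ if, for every such $E'$, it is independent of $E'\langle\Sigma\rangle$ over $E$. It is \emph{internal} to $\Sigma$ if $a\in E'\langle\Sigma\rangle$ for some such $E'$. We use three known facts.
\begin{itemize}
\item[(a)] If $a$ is not foreign to $\Sigma$, then some $b\in E\langle a\rangle\setminus E$ is internal to $\Sigma$.
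\item[(b)] For an internal $b$, the field $E'$ can be generated over $E$ by finitely many conjugates of $b$ over $E$.
\item[(c)] If $\CC\subset E\subset M$ and $b\in M$ is internal to $C$, then $b$ lies in a strongly normal extension of $E$ inside $M$. Conversely, the elements of a strongly normal extension are internal to $C$.
\end{itemize}
For (a) and (b) see Pillay.\cite{Pillay} Fact (c) is the usual description of strongly normal extensions by fundamental systems of solutions.\cite{Leon} It applies because $M$ has no constants outside $E$.

Let $E$ be the algebraic closure of $\cC_1(x,y)$, and let $a\in M_1$.

\emph{The element $a$ is foreign to $C$.} Otherwise (a) and (c) give a reducible $b\in E(M_1)\setminus E$. But $\cC$ and $M_1$ are linearly disjoint over $\cC_1$, and $\cC_1\subset E\subset\cC$. Hence $\cC\cap E(M_1)=E$, a contradiction.

\emph{The element $a$ is foreign to $U_j$ for $j\neq1$.} Otherwise take $b$ as in (a) and $E'$ as in (b), and put $E''=E'\langle b\rangle$. The fields $E''$ and $U_j$ are linearly disjoint over their intersection, so
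\[
b\ \in\ E'(E''\cap U_j)\ .
\]
All conjugates of $a$ lie in $U_1$, so $E''\subset E(U_1)$ is algebraic over $U_1(t_j)$. The $D_j$-constants of $U_1(t_j)$ are $C(t_j)$, as one sees in the coordinates $(t_1,t_j)$. Thus $E''\cap U_j$ is algebraic over $C(t_j)$. It follows that $b$ is algebraic over $E'(C)$, although it is transcendental over $E'$. This contradicts the previous paragraph, since $b\in E\langle a\rangle$ is also foreign to $C$.

The field $\cN$ is built from $E$ by adjoining elements of the $U_j$ with $j\neq1$, algebraic elements, and elements internal to $C$ over the field already constructed. By the two statements just proved, $a$ stays independent over $E$ of the field obtained at each step. For a step of the last kind, one chooses the auxiliary field $E'$ independent of both $a$ and the new element.

Hence $a$ is independent of $\cN$ over $E$. If $a\in\cN$, then $a\in E\cap M_1=\cC_1$. The opposite inclusion is clear. $\square$

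\begin{thebibliography}{99}

\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, ``Classical and quantum superintegrability with applications,'' J. Phys. A {\bf 46}, 423001 (2013).

\bibitem{Gravel} S. Gravel, ``Hamiltonians separable in Cartesian coordinates and third-order integrals of motion,'' J. Math. Phys. {\bf 45}, 1003 (2004).

\bibitem{MSW} I. Marquette, M. Sajedi and P. Winternitz, ``Fourth order superintegrable systems separating in Cartesian coordinates I. Exotic quantum potentials,'' J. Phys. A {\bf 50}, 315201 (2017).

\bibitem{AW} I. Abouamal and P. Winternitz, ``Fifth-order superintegrable quantum systems separating in Cartesian coordinates. Doubly exotic potentials,'' arXiv:1708.03379.

\bibitem{TW} F. Tremblay and P. Winternitz, ``Third order superintegrable systems separating in polar coordinates,'' arXiv:1002.1989.

\bibitem{ELW} A. M. Escobar-Ruiz, J. C. L\'opez Vieyra and P. Winternitz, ``Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials,'' arXiv:1706.08655.

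\bibitem{ELWY} A. M. Escobar-Ruiz, J. C. L\'opez Vieyra, P. Winternitz and \.{I}. Yurdu\c{s}en, ``Fourth-order superintegrable systems separating in polar coordinates. II. Standard potentials,'' J. Phys. A {\bf 51}, 455202 (2018).

\bibitem{EWY} A. M. Escobar-Ruiz, P. Winternitz and \.{I}. Yurdu\c{s}en, ``General $N$th-order superintegrable systems separating in polar coordinates,'' arXiv:1806.06849.

\bibitem{MP} I. Marquette and A. J. L. Parr, ``Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI,'' arXiv:2611.17117.

\bibitem{MW} I. Marquette and P. Winternitz, ``Higher order quantum superintegrability: a new `Painlev\'e conjecture','' arXiv:1903.02421.

\bibitem{PPW} I. Popper, S. Post and P. Winternitz, ``Third-order superintegrable systems separable in parabolic coordinates,'' arXiv:1204.0700.

\bibitem{MPS} A. Marchesiello, S. Post and L. \v{S}nobl, ``Third-order superintegrable systems with potentials satisfying nonlinear equations,'' arXiv:1501.00470.

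\bibitem{PW11} S. Post and P. Winternitz, ``A nonseparable quantum superintegrable system in 2D real Euclidean space,'' arXiv:1101.5405.

\bibitem{Umemura} H. Umemura, ``Birational automorphism groups and differential equations,'' Nagoya Math. J. {\bf 119}, 1 (1990).

\bibitem{Kolchin} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups} (Academic Press, New York, 1973), Chaps. II and VI.

\bibitem{Nishioka} K. Nishioka, ``A note on the transcendency of Painlev\'e's first transcendent,'' Nagoya Math. J. {\bf 109}, 63 (1988).

\bibitem{Watanabe} H. Watanabe, ``Birational canonical transformations and classical solutions of the sixth Painlev\'e equation,'' Ann. Scuola Norm. Sup. Pisa {\bf 27}, 379 (1998).

\bibitem{Appell} P. Appell, ``De l'homographie en m\'ecanique,'' Amer. J. Math. {\bf 12}, 103 (1890).

\bibitem{Matveev} V. S. Matveev, ``Real-analyticity of 2-dimensional superintegrable metrics and solution of two Bolsinov-Kozlov-Fomenko conjectures,'' arXiv:2501.18485.

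\bibitem{PW15} S. Post and P. Winternitz, ``General $N$th order integrals of motion in the Euclidean plane,'' J. Phys. A {\bf 48}, 405201 (2015).

\bibitem{McGrail} T. McGrail, ``The model theory of differential fields with finitely many commuting derivations,'' J. Symbolic Logic {\bf 65}, 885 (2000).

\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory} (Oxford University Press, 1996), Chap. 7, Sec. 4.

\bibitem{Leon} O. Le\'on S\'anchez, ``Contributions to the model theory of partial differential fields,'' arXiv:1309.6330, Sec. 3.2. For an exposition with one derivation see A. Martin-Pizarro, ``Model theory, differential algebra and functional transcendence,'' arXiv:2512.01866.

\end{thebibliography}

\end{document}
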